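\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gproj}{\operatorname{Gproj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cf}{\mathcal F}
\newcommand{\cs}{\mathcal S}
\newcommand{\bi}{\mathbf i}
\newcommand{\Se}{\mathbb S}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
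\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Gorenstein algebras with Calabi-Yau singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional $1$-Gorenstein algebras with $2$-Calabi-Yau singularity category. In characteristic zero, and with the Calabi-Yau property taken in the bimodule sense, they are exactly the algebras $\Pi_w$ which Buan, Iyama, Reiten and Scott attached to elements of Coxeter groups. In any characteristic, a condition on the simple modules alone characterizes the deformed versions of these algebras. It follows that, in characteristic different from two, every $2$-Calabi-Yau singularity category of a $1$-Gorenstein algebra has a cluster-tilting object. In dimension three, we show that the $2$-Gorenstein algebras with an exact stable $3$-Calabi-Yau structure are precisely the rigid quotients of Jacobian algebras.
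\end{abstract}

\maketitle

\section{Introduction}

Since \cite{BMRRT}, the cluster algebras of Fomin and Zelevinsky \cite{FZ} have been studied by means of $2$-Calabi-Yau ($2$-CY for short) triangulated categories with cluster-tilting objects. The endomorphism algebras of these objects are the $2$-CY-tilted algebras. By \cite{Am}, they include all finite-dimensional Jacobian algebras of quivers with potentials \cite{DWZ}.

Gorenstein algebras enter this theory in two ways. Keller and Reiten \cite{KR} proved that $2$-CY-tilted algebras are $1$-Gorenstein and have $3$-CY singularity categories. These categories were computed by Lu \cite{Lu} for simple polygon-tree algebras, and by Schiffler and Serhiyenko \cite{SS} for dimer tree algebras. On the other hand, Buan, Iyama, Reiten and Scott \cite{BIRS1} associated with each element $w$ of the Coxeter group of a graph a quotient $\Pi_w$ of the preprojective algebra. It is $1$-Gorenstein, and its singularity category is $2$-CY with cluster-tilting objects. This construction yields all cluster categories of acyclic quivers, and it categorifies the unipotent cells of symmetric Kac-Moody groups \cite{GLS}.

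It is natural to ask which Gorenstein algebras have a Calabi-Yau singularity category. Bia{\l}kowski, Erdmann and Skowro\'nski \cite{BES} treated selfinjective algebras in Calabi-Yau dimension two, and found the deformed preprojective algebras of generalized Dynkin type. Amiot and Oppermann \cite{AO} showed that certain graded, bimodule stably $d$-CY algebras of Gorenstein dimension at most $d-2$ are higher preprojective algebras. Monomial algebras were studied in \cite{GE}. In this paper, we answer the question in Gorenstein dimension at most $d-1$ for $d=2$, and for $d=3$ under an exactness hypothesis. No grading is assumed.

First, we prove the converse of the theorem of Buan, Iyama, Reiten and Scott: \emph{in characteristic zero, a basic algebra is $1$-Gorenstein and bimodule stably $2$-CY if and only if it is isomorphic to some $\Pi_w$}, see Theorem \ref{main}. So two homological conditions force the existence of a graph and of an element of its Coxeter group. In particular, there are only finitely many such algebras of each dimension, and their singularity categories are generalized cluster categories, see Corollary \ref{consequences}.

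Second, we work in any characteristic, and assume only that the Serre functor sends each simple module $S$ to $S[2]$. The $1$-Gorenstein algebras with this property are exactly the analogues of $\Pi_w$ for deformed preprojective algebras, see Theorem \ref{weak}. This extends the characterization in \cite{BES} from selfinjective to $1$-Gorenstein algebras. It implies that \emph{in characteristic different from two, every $2$-CY singularity category of a $1$-Gorenstein algebra contains a cluster-tilting object}, see Corollary \ref{existence}.

Third, we turn to Jacobian algebras. Call a finite-dimensional quotient of an algebra $A$ rigid if it has no self-extensions as an $A$-module. We prove that \emph{the $2$-Gorenstein algebras with an exact stable $3$-CY structure are the rigid quotients of Jacobian algebras}, see Theorem \ref{three}. Thus the theorem of Keller and Reiten on a finite-dimensional Jacobian algebra is one case of a statement about all torsion pairs in its module category, see Corollary \ref{torsion}. Unlike in dimension two, this does not lead to a discrete list, and we do not compute the resulting $3$-CY categories in general.

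The main step in dimension two is to exhibit the given algebra as a rigid quotient of a deformed preprojective algebra. We then remove one socle layer at a time, using an argument of Mukai \cite{Mu}. For undeformed preprojective algebras, Propositions \ref{gor} and \ref{ct} are due to \cite{BIRS1}, and Proposition \ref{rigid} is close to the classification of tilting ideals given there. The preprojective relation is recovered as a noncommutative moment map, in the spirit of \cite{CBEG,VdB}.

\section{Preliminaries}

Throughout, $K$ is an algebraically closed field, $D=\Hom_K(-,K)$, and $\La$ is a basic finite-dimensional $K$-algebra. Modules are right modules unless stated otherwise, and paths are composed from left to right. The simple module at a vertex $i$ is $S_i$.

\subsection{Gorenstein algebras and singularity categories}
We recall some facts from \cite{AR,Bu}. The algebra $\La$ is \emph{$g$-Gorenstein} if it has injective dimension at most $g$ on both sides. If both dimensions are finite, then they agree. Let $\La$ be $g$-Gorenstein. The Gorenstein projective modules form the Frobenius category
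$$\Gproj\La=\{M\in\mod\La\mid \Ext^{>0}_\La(M,\La)=0\},$$
which contains all $g$-th syzygies. Its stable category is the singularity category $D^b_{sg}(\La)$. The functor $(-)^*=\Hom_\La(-,\La)$ is a duality on Gorenstein projective modules, and $D$ induces a duality on singularity categories. The category $D^b_{sg}(\La)$ has the Serre functor $\Se=-\Lo_\La D\La[-1]$. We write $\tExt^n(M,N)=\Hom_{D^b_{sg}(\La)}(M,N[n])$. The map $\Ext^n_\La\to\tExt^n$ is bijective for $n>g$ and surjective for $n=g$.

If $g=1$, then first syzygies have no extensions with projectives. Hence second syzygies in minimal resolutions have no nonzero projective summands.

\begin{lemma}\label{mult}
Let $\La$ be $1$-Gorenstein. The dimension of the kernel of $\Ext^1_\La(S_j,S_i)\to\tExt^1(S_j,S_i)$ is the multiplicity of $\La e_j$ as a direct summand of $\rad\La e_i$.
\end{lemma}
\begin{proof}
Applying $D$, we identify the kernel with the space of maps $\rad\La e_i\to DS_j$ which factor through a projective module. A nonzero such map lifts to a surjection onto $\La e_j$, and this surjection splits.
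\end{proof}

\subsection{Presentations and bimodules}
Let $Q$ be a finite quiver, $R=\widehat{KQ}$ its complete path algebra, and $\m$ the arrow ideal. Let $R_0$ and $V$ be the spans of the vertices and of the arrows. An ideal of $R$, or of a quotient of $R$, is \emph{open} if it contains a power of $\m$. Open ideals are finitely generated on each side, and their products are open.

A \emph{presentation} is an isomorphism $\La\simeq R/I$ with $I\subseteq\m$ open. It is \emph{minimal} if $I\subseteq\m^2$. Put $P_0=\La\otimes_{R_0}\La$ and $P_1=\La\otimes_{R_0}V\otimes_{R_0}\La$. Let $\delta:R\to P_1$ be the continuous $R_0$-linear derivation with $\delta a=1\otimes a\otimes1$ for each arrow $a$. There is an exact sequence of bimodules
$$0\to\Omega^2\xrightarrow{j}P_1\xrightarrow{d_1}P_0\to\La\to0,\qquad d_1(\delta a)=a\otimes1-1\otimes a,$$
where $\Omega^2=I/I^2$ is embedded by $\delta$, see \cite{BK}. It splits on each side. Let $\Omega^1$ be the image of $d_1$.

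For a bimodule $M$, we regard $M^\vee=\Hom_{\La^e}(M,\La^e)$ as a bimodule. Let $a^\vee\in P_1^\vee$ be the generators dual to the $\delta a$. We identify $P_0^\vee$ with $P_0$ in such a way that $d_1^\vee(1\otimes1)=\sum_a[a,a^\vee]$. For $X\in\mod\La$ there is a natural map
\begin{equation}\label{nat}
M^\vee\otimes_\La DX\longrightarrow\Hom_{\La^e}(M,\Hom_K(X,\La))=\Hom_\La(X\otimes_\La M,\La),
\end{equation}
which is bijective if $M$ is projective. If $\La$ is Gorenstein, then so is $\La^e$. In this case \eqref{nat} is also bijective when $M$ is Gorenstein projective and $X=\La$, because $\Hom_K(\La,\La)$ has finite projective dimension over $\La^e$. Since $\Ext^n_{\La^e}(\La,\La^e)=\Ext^n_\La(D\La,\La)$, the bimodule $\Omega^g$ is Gorenstein projective if $\La$ is $g$-Gorenstein ($g=1,2$).

\begin{definition}
Let $A$ be the quotient of $R$ by the closed ideal generated by finitely many elements $r_k$, each lying in some $e_i\m e_j$. Let $J\subseteq A$ be an open ideal. Then $\La=A/J$ is a rigid quotient of $A$ if $\Ext^1_A(\La,\La)=0$, or equivalently, if $\Hom_A(J,\La)=0$.
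\end{definition}

Rigidity is unaffected by deleting the vertices $i$ with $e_i\in J$. After deleting them, $R\to\La$ is a presentation. Let $C_2\to\Omega^2$ be the map from a projective bimodule which sends its generators to the $\delta r_k$. Its cokernel is $J/J^2$. The complex $C=(C_2\to P_1\to P_0)$ therefore satisfies
\begin{equation}\label{H1}
H^1\Hom_\La(C,\La)=\ker\big(\Hom_\La(\Omega^2,\La)\to\Hom_\La(C_2,\La)\big)=\Hom_A(J,\La).
\end{equation}

\subsection{Stably Calabi-Yau algebras}
\begin{definition}[\cite{AO}]
A Gorenstein algebra $\La$ is bimodule stably $d$-CY if
$$\RHom_{\La^e}(\La,\La^e)[d+1]\simeq\La\quad\mbox{in }D^b_{sg}(\La^e).$$
\end{definition}

This implies that $D^b_{sg}(\La)$ is $d$-CY \cite{AO}. If $\La$ is $1$-Gorenstein and $d=2$, the condition says that $(\Omega^2)^\vee$ and $\Omega^1$ are isomorphic up to projective summands. If $\La$ is $2$-Gorenstein and $d=3$, it says the same of $(\Omega^2)^\vee$ and $\Omega^2$.

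The isotropy argument in the next proof is a variant of a Hochschild homology argument for Calabi-Yau admissible subcategories, compare \cite{Ku}.

\begin{proposition}\label{selfdual}
Let $d\geq2$, and let $C=(C_d\to\cdots\to C_0)$ be a complex of finitely generated projective bimodules with $H_0(C)=\La$. Assume that $C$ and $C^\vee[d]$ are isomorphic complexes, and that $H^p\Hom_\La(C,\La)=0$ for $0<p<d$. Then $\La$ is $(d-1)$-Gorenstein and bimodule stably $d$-CY. Moreover, $H_1(C)\simeq\Ext^{d-1}_\La(D\La,\La)$.
\end{proposition}
\begin{proof}
By \eqref{nat}, we have $\Hom_\La(C,\La)\simeq C\otimes_\La D\La[-d]$. So this complex of bimodules has cohomology $\La$ in degree $0$ and $D\La$ in degree $d$. Complete $C\to\La$ to a triangle $F\to C\to\La\to F[1]$. Then $\RHom_\La(F,\La)\simeq D\La[-d]$. On each side, $F$ is isomorphic to a complex of projectives in homological degrees $1,\dots,d$. Hence the left module $D\La$ has projective dimension at most $d-1$, and biduality gives
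\begin{equation}\label{F}
F\simeq\RHom_{\La^{\op}}(D\La,\La)[d]\simeq\RHom_{\La^e}(\La,\La^e)[d].
\end{equation}

It remains to treat the other side. Let $X$ be the cone of the evaluation map $D\La\Lo_\La\RHom_{\La^{\op}}(D\La,\La)\to\La$. By \eqref{F}, the source lies in the thick subcategory of left modules generated by $D\La$. So we may take $X$ to be a bounded complex of finitely generated projective left modules. We have $\RHom_{\La^{\op}}(D\La,X)=0$, that is, $F\Lo_\La X=0$. Thus $C\otimes_\La X\to X$ is a quasi-isomorphism, and so is
$$\Hom_{\La^{\op}}(X,X)\longrightarrow H:=\Hom_{\La^e}(C,\Hom_K(X,X)).$$
The self-duality of $C$ and the trace form on $\Hom_K(X,X)$ give an isomorphism of complexes $H\simeq DH[-d]$. It pairs the component of $C_p$ with that of $C_{d-p}$. Every cohomology class of $H$ is represented in the component of $C_0$, which is isotropic. Therefore $H$ is acyclic and $X\simeq0$.

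So the left module $\La$ lies in the thick subcategory generated by $D\La$, and it has finite injective dimension. Hence $\La$ is $(d-1)$-Gorenstein. The other statements follow from \eqref{F}, since $C$ is perfect over $\La^e$.
\end{proof}

\section{Rigid quotients of deformed preprojective algebras}

\begin{definition}
Let $\mu=\sum_i\mu_i$ with $\mu_i\in e_i\m^2e_i$. We call $\mu$ nondegenerate if, for all vertices $i$ and $j$, the coefficients in $\mu_i$ of the paths $ab$ with $a:i\to j$ and $b:j\to i$ form an invertible square matrix. In this case $\Pi=\Pi(Q,\mu)=R/\overline{(\mu)}$ is called a deformed preprojective algebra.
\end{definition}

The word ``deformed'' is used as in \cite{BES}: there are no constant terms. Let $I_i\subseteq\Pi$ be the closed ideal generated by $1-e_i$. A vertex $i$ is \emph{real} if it carries at most one loop. Then $\Pi/I_i$ is $K$ or $K[\varepsilon]/(\varepsilon^2)$, so $I_i$ is open and $I_i^2=I_i$. For a word $\bi=(i_1,\dots,i_r)$ in real vertices, put
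$$\Pi_\bi=\Pi/I_{i_1}\cdots I_{i_r}.$$

Let $\Delta$ be a quiver without loops, $Q$ its double, and $\mu$ the element $\rho=\sum_{a\in\Delta_1}[a,a^*]$. Then $\Pi$ is the complete preprojective algebra of $\Delta$. By \cite[Section III.1]{BIRS1}, every product $I_{i_1}\cdots I_{i_r}$ is equal to one in which $s_{i_1}\cdots s_{i_r}$ is a reduced expression of an element $w$ of the Coxeter group of $\Delta$. The latter product depends only on $w$, and $\Pi_w$ denotes the quotient by it.

It is convenient to enlarge the quiver. Add a vertex $\infty$, arrows $\alpha_i:i\to\infty$ for all old vertices $i$, one further arrow $\beta:1\to\infty$, and the reversed arrows $\alpha_i^*$ and $\beta^*$. Replace $\mu$ by $\mu+\sum_i[\alpha_i,\alpha_i^*]+[\beta,\beta^*]$. The old algebra is the quotient of the new one by $e_\infty$. This changes neither the algebras $\Pi_\bi$ nor the groups $\Ext^1$ between old modules. \emph{Whenever we do homological algebra over $\Pi$, we assume that it has been enlarged in this way.}

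Let $\fl\Pi$ be the category of modules having a finite filtration with factors among the $S_i$. Let $\cs_i$ be the subcategory of those whose only composition factor is $S_i$.

\begin{lemma}\label{duality}
The modules in $\fl\Pi$ have projective dimension at most $2$. The Euler form $\chi$ satisfies
$$\chi(S_i,Y)=2\dim Ye_i-\sum_{s(a)=i}\dim Ye_{t(a)}.$$
There is an exact autoequivalence $\nu$ of $\fl\Pi$ with $\nu S_i\simeq S_i$ for all $i$, and there are natural isomorphisms $\Ext^p_\Pi(X,Y)\simeq D\Ext^{2-p}_\Pi(Y,\nu X)$.
\end{lemma}
\begin{proof}
Write $\mu_i=\sum_{s(a)=i}aa^\sharp$, and consider the complex
$$e_i\Pi\xrightarrow{(a^\sharp\cdot)}\bigoplus_{s(a)=i}e_{t(a)}\Pi\xrightarrow{(a\cdot)}e_i\Pi.$$
It is exact in the middle and has cokernel $S_i$. By nondegeneracy, the elements $a^\sharp$ freely generate the left ideal $\m e_i$ of $R$. So the $\Pi$-dual complex is also exact in the middle, and has cokernel $DS_i$.

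We show that the first map of each complex is injective. Order the paths so that shorter ones are larger, and order paths of equal length lexicographically. Here $\alpha_i$ is the largest arrow starting at $i$, and $\beta^*$ is the largest one starting at $\infty$. The leading paths of the relations are $\alpha_i\alpha_i^*$ and $\beta^*\beta$, and they do not overlap. Apply the diamond lemma \cite{Be} modulo each power of $\m$. It shows that the paths containing no leading path form a topological basis of $\Pi$. This basis is preserved by left multiplication with $\alpha_i^*$ or $\beta$, and by right multiplication with $\alpha_i$ or $\beta^*$. Injectivity follows.

This proves the first two statements, and shows that $\RHom_\Pi(S_i,\Pi)\simeq DS_i[-2]$. By induction on the length, $G=\Ext^2_\Pi(-,\Pi)$ is an exact duality between $\fl\Pi$ and $\fl\Pi^{\op}$, and $\RHom_\Pi(X,Y)\simeq Y\Lo_\Pi GX[-2]$. We take $\nu=DG$.
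\end{proof}

A module is annihilated by $I_{i_1}\cdots I_{i_r}$ if and only if it has a descending filtration with successive factors in $\cs_{i_1},\dots,\cs_{i_r}$. Hence $\nu$ restricts to an autoequivalence of $\mod\Pi_\bi$ fixing the simple modules. In particular, $\nu\Pi_\bi\simeq\Pi_\bi$.

\begin{proposition}\label{rigid}
The rigid quotients of $\Pi$ are precisely the quotients $\Pi_\bi$.
\end{proposition}
\begin{proof}
The zero quotient is rigid. Let $\La=\Pi/J$ be rigid, let $i$ be real, and put $J'=JI_i$, $\La'=\Pi/J'$ and $E=J/J'\in\cs_i$. Every map $J\to\La'$ has its image in $E$, so it vanishes on $J'$. Hence $\Hom(J',\La')$ embeds in
$$\Ext^1(E,\La')\simeq D\Ext^1(\La',\nu E).$$
The group $\Ext^1(\La',\nu E)$ is a quotient of $\Hom(J',\nu E)$, which is zero since $J'I_i=J'$. So $\La'$ is rigid. By induction, every $\Pi_\bi$ is rigid.

Conversely, let $\La=\Pi/J\neq0$ be rigid. We use induction on $\dim\La$. Choose a simple submodule $S_i$ of $\La$, and let $E$ be the largest submodule of $\La$ in $\cs_i$. It is a two-sided ideal, say $E=J_1/J$. Put $\La_1=\Pi/J_1$. Then
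$$\Hom(E,\La_1)=0,\qquad \Ext^2(\La_1,E)\simeq D\Hom(\nu^{-1}E,\La_1)=0.$$
The submodule $E$ induces a three-step filtration of $\RHom(\La,\La)$. Its spectral sequence contains the row
$$\Hom(E,\La_1)\to\Ext^1(E,E)\oplus\Ext^1(\La_1,\La_1)\to\Ext^2(\La_1,E),$$
whose middle cohomology is a subquotient of $\Ext^1(\La,\La)=0$. Hence $\Ext^1(E,E)=0$, and $\La_1$ is rigid.

If $\ell$ is the number of loops at $i$, then $(2-\ell)(\dim E)^2=\chi(E,E)>0$. So $i$ is real. We have $J_1I_i\subseteq J$. Also $\Hom(J,S_i)=0$, because $S_i\subseteq\La$, and so $J=JI_i\subseteq J_1I_i$. Thus $J=J_1I_i$, and the inductive assumption applies to $J_1$.
\end{proof}

\begin{proposition}\label{gor}
Let $\La=\Pi/J=\Pi_\bi$. Then $\La$ is $1$-Gorenstein, and $\Gproj\La$ is the extension-closed subcategory
$$\cf=\{X\in\fl\Pi\mid\Hom_\Pi(J,X)=0\}$$
of $\fl\Pi$. Moreover, $\Se S\simeq S[2]$ in $D^b_{sg}(\La)$ for every simple $\La$-module $S$.
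\end{proposition}
\begin{proof}
The category $\cf$ is closed under submodules and extensions, and it contains $\La$ by Proposition \ref{rigid}. Its objects are the $\La$-modules $X$ with $\Ext^1_\Pi(\La,X)=0$. So $\cf$ is stable under $\nu$. For $X\in\cf$, we get
$$\Ext^1_\La(X,\La)\subseteq\Ext^1_\Pi(X,\La)\simeq D\Ext^1_\Pi(\La,\nu X)=0.$$
All syzygies lie in $\cf$, so $\La_\La$ has injective dimension at most $1$. The same applies to $\La^{\op}$, which is associated with the reversed word. Hence $\La$ is $1$-Gorenstein and $\cf\subseteq\Gproj\La$. Equality holds since Gorenstein projective modules embed in projective ones.

For $X,Y\in\cf$, Lemma \ref{duality} now gives $\Ext^1_\La(X,Y)\simeq D\Ext^1_\La(Y,\nu X)$. Thus $\Se X\simeq\nu X[2]$. The autoequivalence $\nu$ of $\mod\La$ induces one of $D^b_{sg}(\La)$ and fixes the simple modules. The last statement follows.
\end{proof}

\begin{proposition}\label{ct}
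Let $i_1,\dots,i_r$ be vertices without loops, and put $\La_k=\Pi/I_{i_k}\cdots I_{i_1}$. Then $T=\La_1\oplus\cdots\oplus\La_r$ is a cluster-tilting object of $\Gproj\La_r$.
\end{proposition}
\begin{proof}
Put $J_0=\Pi$, $J_k=I_{i_k}J_{k-1}$ and $\cf_k=\Gproj\La_k$. The module $J_k$ is a quotient of a sum of copies of $J_{k-1}$, so $\cf_{k-1}\subseteq\cf_k$. Since $\La_k$ is projective and injective in $\cf_k$, we get $\Ext^1(T,T)=0$.

We claim that every $X\in\cf_k$ fits into an exact sequence $0\to X\to T^0\to T^1\to0$ with $T^0,T^1\in\add(\La_1\oplus\cdots\oplus\La_k)$. We use induction on $k$, starting from $\cf_0=0$. We may assume that $B=J_{k-1}/J_k$ is nonzero. Note that
$$\Hom(J_{k-1},Y)=\Hom(B,Y),\qquad \Ext^1(J_{k-1},Y)\simeq D\Hom(Y,\La_{k-1})$$
for $Y\in\cf_k$, where the second formula comes from Lemma \ref{duality}. In particular, $\Ext^1(J_{k-1},B)=0$. As $\Ext^1(\La_{k-1},\La_k)=0$, every map $J_{k-1}\to\La_k$ is left multiplication by an element of $\Pi$. The left action on $B$ factors through $\Pi/I_{i_k}=K$. Hence $\End(B)=K$.

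Let $L$ and $X'$ be the kernel and the image of the evaluation map $\Hom(B,X)\otimes_KB\to X$. The functor $\Hom(J_{k-1},-)$ turns this map into a bijection. It follows that $\Hom(J_{k-1},L)=0$ and $\Ext^1(J_{k-1},L)=0$. So $L\in\cf_{k-1}$ and $\Hom(L,\La_{k-1})=0$, which forces $L=0$. Thus $X'\simeq B^m$ for some $m$. As $\Ext^1(J_{k-1},B)=0$, we also get $X/X'\in\cf_{k-1}$.

Since $\Ext^1(X/X',\La_k)=0$, the horseshoe lemma combines the sequence $0\to X'\to\La_k^m\to\La_{k-1}^m\to0$ with the sequence for $X/X'$. The resulting cokernel is an extension of objects of $\add T$, so it splits. This proves the claim.

Let $X\in\cf_r$. If $\Ext^1(T,X)=0$, then the sequence of the claim splits and $X\in\add T$. If $\Ext^1(X,T)=0$, then $\Ext^1(T,\nu X)=0$, and again $X\in\add T$ because $\nu T\simeq T$.
\end{proof}

\section{$1$-Gorenstein algebras with $2$-CY singularity categories}

The quiver of $\Pi_w$ need not be a double quiver. For instance, every path algebra of an acyclic quiver is of the form $\Pi_w$. So we have to supply the missing arrows.

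\begin{lemma}\label{criterion}
Let $\La=R/I$ be a minimal presentation of a $1$-Gorenstein algebra, and let $Q_1=Q'\sqcup Q''$ be a partition of the arrows. Let $\mu=\sum_i\mu_i$ with $\mu_i\in e_iIe_i$. Assume that the quadratic part of $\mu$ involves only arrows of $Q'$ and is nondegenerate on $Q'$, and that
\begin{equation}\label{ineq}
\dim(\Omega^2S_i)^*+\sum_{v\in Q'',\ t(v)=i}\dim\La e_{s(v)}\ \leq\ \dim\rad\La e_i\qquad\mbox{for all }i.
\end{equation}
Let $\hat Q$ be obtained from $Q$ by adding a reversed arrow $v^*$ for each $v\in Q''$, and put $\hat\mu=\mu+\sum_{v\in Q''}[v,v^*]$. Then $v^*\mapsto0$ makes $\La$ a rigid quotient of $\Pi=\Pi(\hat Q,\hat\mu)$.
\end{lemma}
\begin{proof}
It is clear that $\hat\mu$ is nondegenerate. Put $n_i=\dim\La e_i$ and
$$\chi_\La(X)=\dim\Hom_\La(X,\La)-\dim\Ext^1_\La(X,\La).$$
This function is additive, as $\Ext^2_\La(-,\La)=0$. The minimal projective presentation of $S_i$ gives
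$$\chi_\La(S_i)=n_i-\sum_{a\in Q_1,\ s(a)=i}n_{t(a)}+\dim(\Omega^2S_i)^*.$$
Comparing this with Lemma \ref{duality} and using \eqref{ineq}, we obtain
$$\chi(S_i,\La)=\chi_\La(S_i)+n_i-\dim(\Omega^2S_i)^*-\sum_{v\in Q'',\ t(v)=i}n_{s(v)}\ \geq\ \chi_\La(S_i)+1.$$
Summing over the composition factors of $\La$ yields
$$\chi(\La,\La)\geq\chi_\La(\La)+\dim\La=2\dim\La.$$
On the other hand, $\dim\Hom_\Pi(\La,\La)=\dim\La$. Since $\La$ is a cyclic module,
$$\dim\Ext^2_\Pi(\La,\La)=\dim\Hom_\Pi(\La,\nu\La)\leq\dim\nu\La=\dim\La.$$
Therefore $\Ext^1_\Pi(\La,\La)=0$.
\end{proof}

\begin{theorem}\label{weak}
Let $K$ have arbitrary characteristic. The following are equivalent.

(a) $\La$ is $1$-Gorenstein, and $\Se S\simeq S[2]$ in $D^b_{sg}(\La)$ for every simple module $S$.

(b) $\La\simeq\Pi_\bi$ for a deformed preprojective algebra $\Pi$ and a word $\bi$ in real vertices.

\noindent In this case, $\Pi$ can be chosen with the same vertices as $\La$ and with $\dim\tExt^1(S_i,S_i)\leq1$ loops at each vertex $i$.
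\end{theorem}
\begin{proof}
Proposition \ref{gor} shows that (b) implies (a). Assume (a), and take a minimal presentation $\La=R/I$. The duals of the arrows $i\to j$ form a basis of $\Ext^1_\La(S_i,S_j)$. We choose the arrows so that the kernels of the surjections $\Ext^1_\La(S_i,S_j)\to\tExt^1(S_i,S_j)$ are spanned by the duals of a subset $Q''$. Let $Q'$ be its complement.

By Serre duality, there is a linear form $t_i$ on $\tExt^2(S_i,S_i)$ such that, for every $j$, the pairing
$$\tExt^1(S_i,S_j)\times\tExt^1(S_j,S_i)\to\tExt^2(S_i,S_i)\xrightarrow{t_i}K$$
is perfect. We have
$$\tExt^2(S_i,S_i)=\Ext^2_\La(S_i,S_i)=D\big(e_i(I/(\m I+I\m))e_i\big).$$
So $t_i$ is the evaluation at some $\mu_i\in e_iIe_i$. The value of the pairing on the duals of two arrows $a,b$ is, up to sign, the coefficient of $ab$ in $\mu_i$. Hence the quadratic part of $\mu=\sum_i\mu_i$ involves only $Q'$, and is nondegenerate there.

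Next, (a) gives $S_i\Lo_\La D\La\simeq S_i[3]$. Applying $D$, we get the isomorphisms
$$(\Omega^2S_i)^*[-2]\simeq\RHom_\La(S_i,\La)\simeq (DS_i)[-3]\simeq(\rad\La e_i)[-2]$$
in $D^b_{sg}(\La^{\op})$. Both $(\Omega^2S_i)^*$ and $\rad\La e_i$ are Gorenstein projective, and the former has no nonzero projective summand. By Lemma \ref{mult},
$$\rad\La e_i\simeq(\Omega^2S_i)^*\oplus\bigoplus_{v\in Q'',\ t(v)=i}\La e_{s(v)}.$$
So \eqref{ineq} holds, and (b) follows from Lemma \ref{criterion} and Proposition \ref{rigid}.

Every vertex of $\hat Q$ occurs in $\bi$, since its idempotent is nonzero in $\La$. So it carries at most one loop. The loops outside $Q'$ come in pairs $v,v^*$, hence there are none. This proves the last statement.
\end{proof}

In the next corollary, ``$2$-CY'' means that the Serre functor is isomorphic to $[2]$ as a triangle functor, as in \cite{Ke}.

\begin{corollary}\label{existence}
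Assume that $\operatorname{char}K\neq2$. If $\La$ is $1$-Gorenstein and $D^b_{sg}(\La)$ is $2$-CY, then $\Gproj\La$ and $D^b_{sg}(\La)$ have a cluster-tilting object.
\end{corollary}
\begin{proof}
By \cite[Proposition 2.2]{Ke}, the Serre pairing on $\tExt^1(S_i,S_i)$ is antisymmetric. So this space has even dimension, and it is zero by Theorem \ref{weak}. Thus $\La\simeq\Pi_\bi$ for a quiver without loops, and Proposition \ref{ct} applies.
\end{proof}

We now show that the bimodule Calabi-Yau property removes the deformation.

\begin{theorem}\label{main}
Assume that $\operatorname{char}K=0$. Then $\La$ is $1$-Gorenstein and bimodule stably $2$-CY if and only if $\La\simeq\Pi_w$, where $\Pi$ is the preprojective algebra of a finite quiver without loops and $w$ is an element of its Coxeter group.
\end{theorem}
\begin{proof}
Let $\La=\Pi_w$. It is a rigid quotient of $\Pi$ by Proposition \ref{rigid}. The complex $P_0\to P_1\to P_0$ defined by the relations $e_i\rho e_i$ is self-dual, by means of $a^\vee\mapsto\delta a^*$ and $(a^*)^\vee\mapsto-\delta a$ for $a\in\Delta_1$. So the ``if'' part follows from \eqref{H1} and Proposition \ref{selfdual}.

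For the converse, take a minimal presentation $\La=R/I$. The proof has three steps.

\smallskip
{\bf Step 1: the moment map.} The bimodules $\Omega^1$ and $\Omega^2$ are Gorenstein projective, and $\Omega^2$ has no nonzero projective summand. By assumption, there is a split monomorphism $\iota:(\Omega^2)^\vee\to\Omega^1$ with a projective complement $P$. The map $j^\vee:P_1^\vee\to(\Omega^2)^\vee$ is surjective. Choose $\psi:P_1^\vee\to P_1$ with $d_1\psi=\iota j^\vee$. Dualizing, we see that $\psi^\vee d_1^\vee$ factors through $j:\Omega^2\to P_1$. Hence there is $\mu=\sum_i\mu_i$ with $\mu_i\in e_iIe_i$ and
\begin{equation}\label{moment}
\delta\mu=\sum_a[a,\psi^\vee(a^\vee)].
\end{equation}

Write $\psi^\vee(a^\vee)\equiv\sum_bc_{ab}\,\delta b$ modulo $\rad P_1$, and let $\sum m_{ab}\,ab$ be the quadratic part of $\mu$. Reading \eqref{moment} modulo $\rad^2P_1$, we find
$$\sum m_{ab}(a\,\delta b+\delta a\,b)=\sum c_{ab}(a\,\delta b-\delta b\,a).$$
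So $m=c$, and this matrix is antisymmetric. Its image in $V=\operatorname{top}P_1=\operatorname{top}\Omega^1$ is therefore the image of the map induced by $\psi$ on tops. This image is the top of $\iota((\Omega^2)^\vee)$, which is a complement of $\operatorname{top}P$. Choose the arrows so that $Q'$ is a basis of this image and $Q''$ is a basis of $\operatorname{top}P$. Then the quadratic part of $\mu$ involves only $Q'$ and is nondegenerate there.

We check \eqref{ineq}. Tensoring $\Omega^1\simeq(\Omega^2)^\vee\oplus P$ with $DS_i$ gives
$$\rad\La e_i\simeq\big((\Omega^2)^\vee\otimes_\La DS_i\big)\oplus\bigoplus_{v\in Q'',\ t(v)=i}\La e_{s(v)}.$$
Since $\Ext^2_\La(S_i,\La)=0$, the map $P_1^\vee\otimes_\La DS_i\to(\Omega^2S_i)^*$ is surjective. By the naturality of \eqref{nat}, it factors through $(\Omega^2)^\vee\otimes_\La DS_i$. So \eqref{ineq} holds.

By Lemma \ref{criterion} and Proposition \ref{rigid}, we have $\La\simeq\Pi(\hat Q,\hat\mu)_\bi$, and every vertex is real. The quadratic part of $\hat\mu$ is antisymmetric and nondegenerate. So the number of loops at each vertex is even, hence zero. After a linear change of arrows, $\hat Q$ is the double of a quiver $\Delta$ without loops, and this quadratic part is $\rho$.

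\smallskip
{\bf Step 2: two properties independent of the choice of arrows.} Let $\hat R$ be the complete path algebra of $\hat Q$, with arrow ideal $\hat\m$, and let $\hat I$ be the kernel of $\hat R\to\La$. Put $N=\hat\m\hat I+\hat I\hat\m$. Let $\fa_i\subseteq\hat R$ be the annihilator of $S_i$, and put $\fa=\fa_{i_1}\cdots\fa_{i_r}$. This ideal is open, and it is homogeneous for every choice of arrows. We have $\hat I=(\hat\mu)+\fa$. Nakayama's lemma gives
\begin{equation}\label{nak}
\hat I=(\lambda)+\fa\qquad\mbox{whenever }\lambda\equiv\hat\mu\pmod{\fa+N}.
\end{equation}

Let $\theta$ be a continuous derivation of $\hat R$ which kills the vertices and preserves $\hat\m$. The quotient $\hat\m/N$ is a $\La$-bimodule, and $\delta a\mapsto\theta(a)$ defines a bimodule map $P_1\to\hat\m/N$. We apply it to \eqref{moment}. Since $\hat\mu-\mu$ is a sum of commutators of arrows, we obtain
\begin{equation}\label{euler}
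\theta(\hat\mu)\in[\hat R,\hat\m]+N.
\end{equation}

\smallskip
{\bf Step 3: the normal form.} We claim that for every $n\geq3$ there are a choice of arrows and an element $\lambda=\rho+f$ with $f\in\bigoplus_ie_i\hat\m^ne_i$ and $\lambda\equiv\hat\mu\pmod{\fa+N}$. For $n=3$, take $\lambda=\hat\mu$.

Suppose that the claim holds for $n$. Let $f_n$ be the part of $f$ of degree $n$, and let $I_0$ be the homogeneous ideal $(\rho)+\fa$. By \eqref{nak}, we have $N\subseteq I_0+\hat\m^{n+1}$. Consequently $\hat\mu\in f_n+I_0+\hat\m^{n+1}$. Apply \eqref{euler} to the derivation which multiplies each path by its length. In degree $n$, it gives $nf_n\in[\hat R,\hat\m]+I_0$. Since $n$ is invertible in $K$, we can write
$$f_n=\sum_{b\in\hat Q_1}[b,h_b]+\sum_k u_k\rho v_k+z.$$
Here all terms are combinations of cycles of length $n$, we have $z\in\fa$ and $h_b\in e_{t(b)}\hat\m^{n-1}e_{s(b)}$, and $u_k,v_k$ are scalar multiples of paths of total length $n-2\geq1$.

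Replace $\lambda$ by $\lambda-\sum_ku_k\lambda v_k-z$. This keeps its class modulo $\fa+N$, and now $f_n=\sum_b[b,h_b]$. For $a\in\Delta_1$, take the new arrows $a-h_{a^*}$ and $a^*+h_a$. They satisfy
$$\sum_{a\in\Delta_1}[a-h_{a^*},\,a^*+h_a]\equiv\rho+\sum_{b\in\hat Q_1}[b,h_b]\equiv\lambda\pmod{\hat\m^{n+1}}.$$
This proves the claim for $n+1$.

For large $n$, we have $\hat\m^n\subseteq\fa$. Then \eqref{nak} gives $\hat I=(\rho)+\fa$. So $\La$ is the quotient of the preprojective algebra of $\Delta$ by $I_{i_1}\cdots I_{i_r}$, that is, $\La\simeq\Pi_w$ for some $w$.
\end{proof}

\begin{corollary}\label{consequences}
Assume that $\operatorname{char}K=0$.

(a) In each dimension there are, up to isomorphism, only finitely many basic $1$-Gorenstein bimodule stably $2$-CY algebras. Each of them is defined over $\mathbb Q$ and is graded by path length.

(b) The singularity category of each such algebra is triangle equivalent to the generalized cluster category of an algebra of global dimension at most two. It has a cluster-tilting object whose endomorphism algebra is a Jacobian algebra.
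\end{corollary}
\begin{proof}
In the proof of Theorem \ref{main}, the numbers of vertices and of arrows of $\Delta$ are at most $\dim\La$. So is the length of the word produced by Proposition \ref{rigid}. The ideal $(\rho)+\fa$ is homogeneous and defined over $\mathbb Q$. This proves (a). The statements in (b) are proved for the algebras $\Pi_w$ in \cite{ART} and \cite{BIRS2}.
\end{proof}

\begin{example}
The algebra $\La=K[\varepsilon]/(\varepsilon^2)$ satisfies the conditions of Theorem \ref{weak} in every characteristic. It has no cluster-tilting module, and it is not of the form $\Pi_w$. In characteristic two, $\Omega^1$, $\Omega^2$ and $(\Omega^2)^\vee$ are all isomorphic to $\La$, so $\La$ is bimodule stably $2$-CY. Thus Corollary \ref{existence} and Theorem \ref{main} both fail in characteristic two.
\end{example}

\section{Rigid quotients of Jacobian algebras}

Let $W\in\m^2$ be a potential on $Q$, with cyclic derivatives $\partial_aW$. Its Jacobian algebra is $\Jac(Q,W)=R/\overline{(\partial_aW\mid a\in Q_1)}$. We allow loops and $2$-cycles, and this algebra may be infinite-dimensional.

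Let $\La=R/I$ be a presentation, not necessarily minimal, such that $\partial_aW\in I$ for all $a$. The \emph{Hessian} of $W$ is the bimodule map
$$h:P_1^\vee\to P_1,\qquad a^\vee\mapsto\delta(\partial_aW).$$
The cyclic symmetry of $W$ gives $h^\vee=h$. Moreover, $h=jh'$ for a map $h':P_1^\vee\to\Omega^2$. Hence $d_1h=0$ and $hd_1^\vee=0$, and we have the self-dual complex
\begin{equation}\label{ginz}
C=\big(P_0^\vee\xrightarrow{d_1^\vee}P_1^\vee\xrightarrow{h}P_1\xrightarrow{d_1}P_0\big)
\end{equation}
familiar from \cite{Gi}. The map $(h')^\vee:(\Omega^2)^\vee\to P_1$ satisfies $d_1(h')^\vee=(h'd_1^\vee)^\vee=0$. So it defines a map
$$\bar h_W:(\Omega^2)^\vee\to\Omega^2.$$

Recall that a $2$-Gorenstein algebra is bimodule stably $3$-CY if and only if there is a stable isomorphism $(\Omega^2)^\vee\to\Omega^2$.

\begin{definition}
A $2$-Gorenstein algebra $\La$ has an exact stable $3$-CY structure if, for some presentation and some potential $W$ as above, $\bar h_W$ is an isomorphism in $D^b_{sg}(\La^e)$.
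\end{definition}

The name is modelled on the exact Calabi-Yau algebras of \cite{VdB}, whose Calabi-Yau class is in the image of Connes' operator. We use only the definition just given.

\begin{lemma}\label{hessian}
Let $\La=R/I$ be $2$-Gorenstein, and let $W$ be a potential with $\partial_aW\in I$ for all $a$. Then $\La$ is a rigid quotient of $\Jac(Q,W)$ if and only if $\bar h_W$ is an isomorphism of bimodules.
\end{lemma}
\begin{proof}
By self-duality and \eqref{nat}, we have
$$D\Hom_\La(C,\La)\simeq C\otimes_\La D\La\simeq\Hom_\La(C,\La)[3].$$
So the groups $H^1$ and $H^2$ of $\Hom_\La(C,\La)$ are dual to each other. By \eqref{H1}, rigidity means that both vanish.

The last differential of $\Hom_\La(C,\La)$ is $d_1\otimes D\La$, whose kernel is $\Omega^2\otimes_\La D\La$. Hence $H^1$ and $H^2$ are the kernel and the cokernel of the map
$$\Hom_\La(\Omega^2,\La)\to\Omega^2\otimes_\La D\La$$
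induced by $h'$. As $\Omega^2$ is Gorenstein projective, \eqref{nat} identifies this map with $\bar h_W\otimes_\La D\La$. Finally, $\Omega^2$ and $(\Omega^2)^\vee$ are Gorenstein projective as right modules. On such modules, the functor $-\otimes_\La D\La=D(-)^*$ reflects isomorphisms.
\end{proof}

\begin{theorem}\label{three}
Let $K$ have arbitrary characteristic. The following are equivalent.

(a) $\La$ is $2$-Gorenstein and has an exact stable $3$-CY structure.

(b) $\La$ is a rigid quotient of a Jacobian algebra.

\noindent If $\La=\Jac(Q,W)/J$ is a rigid quotient and $J$ lies in the radical, then $\Ext^2_\La(D\La,\La)\simeq J/J^2$. So the Gorenstein dimension of $\La$ is exactly $2$ unless $J=0$.
\end{theorem}
\begin{proof}
Assume (b). Deleting vertices from a Jacobian algebra gives a Jacobian algebra, so we may assume that $J$ lies in the radical. As in the proof of Lemma \ref{hessian}, the groups $H^1$ and $H^2$ of $\Hom_\La(C,\La)$ are dual, and they vanish by \eqref{H1}. Proposition \ref{selfdual}, applied to \eqref{ginz}, shows that $\La$ is $2$-Gorenstein and that
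$$\Ext^2_\La(D\La,\La)\simeq H_1(C)=J/J^2.$$
Lemma \ref{hessian} then gives (a). The last statement follows from Nakayama's lemma.

Assume (a), and choose $W$ such that $\bar h_W$ is a stable isomorphism. Write $\Omega^2=M\oplus P$, where $P$ is projective and $M$ has no nonzero projective summand. The component $M^\vee\to M$ of $\bar h_W$ is then an isomorphism. Choose $p_k\in e_{i_k}Ie_{j_k}$ such that
$$P=\bigoplus_k\La\,\delta p_k\,\La,\qquad \La\,\delta p_k\,\La\simeq\La e_{i_k}\otimes_Ke_{j_k}\La.$$
Add arrows $v_k:j_k\to i_k$ to $Q$, send them to zero in $\La$, and put $\hat W=W+\sum_kp_kv_k$. All cyclic derivatives of $\hat W$ vanish in $\La$.

In the new presentation, $\Omega^2$ is replaced by $\Omega^2\oplus P'$, where $P'$ is the projective bimodule on the generators $\delta v_k$. The new terms of the Hessian are the isomorphism $\pi:P'^\vee\to P$ with $\pi(v_k^\vee)=\delta p_k$, and its dual. Thus $\bar h_{\hat W}$ has the form
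$$\begin{pmatrix}\simeq&*&0\\ *&*&\pi\\ 0&\pi^\vee&0\end{pmatrix}:\ M^\vee\oplus P^\vee\oplus P'^\vee\longrightarrow M\oplus P\oplus P'.$$
This matrix is invertible, so (b) follows from Lemma \ref{hessian}.
\end{proof}

The following corollary applies in particular to cluster-tilted algebras, polygon-tree algebras and dimer tree algebras.

\begin{corollary}\label{torsion}
Let $A$ be a finite-dimensional Jacobian algebra. For any torsion pair in $\mod A$, let $tA$ be the torsion submodule of $A$. Then $A/tA$ is $2$-Gorenstein, and $D^b_{sg}(A/tA)$ is $3$-CY.
\end{corollary}
\begin{proof}
The submodule $tA$ is a two-sided ideal, and $\Hom_A(tA,A/tA)=0$. So Theorem \ref{three} applies.
\end{proof}

\begin{example}
Let $A$ be the Jacobian algebra of the oriented cycle $1\to2\to3\to4\to1$, with the cycle as potential. It is the selfinjective Nakayama algebra $\mathcal N_4$ of \cite{Lu}, and its singularity category has eight indecomposable objects. For the torsion class $\add S_1$, the ideal $tA$ is the socle of $e_3A$. The quotient $A/tA$ has Gorenstein dimension $2$. Its non-projective indecomposable Gorenstein projective modules are $S_3$, $S_4$ and the uniserial module with top $S_1$ and socle $S_2$. They are permuted cyclically by the syzygy functor.
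\end{example}

\end{document}
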